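\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\T{\textsf{T}}
\allowdisplaybreaks
\makeatletter
\def\@biblabel#1{\hspace*{-\labelsep}}
\makeatother
\title{Parrondo's paradox for Toral's games\\ via an invariant square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toral (2002) introduced two games for $N\ge2$ players. Game $A'$ moves one unit of capital between two random players, and game $B$ has one random player take a turn at Parrondo's capital-dependent game. Ethier and Lee (2012) obtained a strong law and a central limit theorem for the total profit, and they proved that the Parrondo effect occurs for every random mixture of the games and every pattern $(A')^rB^s$. We give a short proof that needs neither eigenvalues nor computer algebra. In suitable coordinates both games map a square into itself, and the expected profit from game $B$ is proportional to the distance from one side of that square. The argument treats all $N\ge2$ and all periodic patterns at once. We also show that the variance parameter is always positive, which had been a hypothesis.
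\end{abstract}

\section{Introduction}

The games of Toral (2002) are played by $N\ge2$ players, each of whom has an integer capital. A turn of game $A'$ picks an ordered pair of distinct players uniformly at random, and the first pays one unit to the second. A turn of game $B$ picks one player uniformly at random. If that player's capital is $j$ modulo 3, it goes up by one with probability $p_j$ and down by one with probability $q_j:=1-p_j$. As in Ethier and Lee (2009, 2012), we take
\begin{equation}\label{param}
p_0:={\rho^2\over1+\rho^2},\qquad p_1=p_2:={1\over1+\rho},\qquad\rho>0.
\end{equation}
Parrondo's own coins correspond to $\rho=1/3$. Each game by itself is fair for the ensemble. The \textit{Parrondo effect} occurs when a combination of them has a nonzero mean profit per turn.

Toral observed the effect in simulations. Ethier and Lee (2012) proved it for the random mixture $\gamma A'+(1-\gamma)B$ with $0<\gamma<1$, and for the nonrandom pattern $(A')^rB^s$ with $r,s\ge1$. In both cases the total profit obeys a strong law of large numbers (SLLN) and, provided that its variance parameter is positive, a central limit theorem (CLT). The respective means $\mu^{(N)}_{(\gamma,1-\gamma)}$ and $\mu^{(N)}_{[r,s]}$ have the sign of $1-\rho$, and they are related by
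\begin{equation}\label{relation}
\lim_{M\to\infty}\mu_{[r,s]}^{(M)}=\mu^{(N)}_{(r/(r+s),s/(r+s))},\qquad N\ge2.
\end{equation}

The hardest of these assertions is the sign of $\mu^{(N)}_{[r,s]}$, and theirs is the only proof of it that we know. It starts from a closed formula, found in Ethier and Lee (2009) by diagonalizing the transition matrix of game $B$. The formula has terms of both signs. These are compared through a series of inequalities and a monotonicity lemma, with a separate argument when $N=2$ and $r$ is odd.

Our proof does not evaluate the mean. We describe the distribution of a player's capital modulo 3 by a point $(a,b)$ in the plane. Game $A'$ multiplies this point by $1-3/N$. Game $B$ replaces each coordinate by a weighted average of $a$, $b$, and a constant $c$, and its expected profit is a fixed multiple of $c-a$. Neither operation can leave the square $|a|,|b|<c$, and this determines the sign.

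The results are as follows. Theorem \ref{limit} gives the SLLN and the CLT, with a positive variance parameter. Theorem \ref{mixture} gives the mean for random mixtures. Theorems \ref{sign} and \ref{largeN} give the sign of the mean and the relation (\ref{relation}) for every periodic pattern containing both games. Section \ref{variance}, which is not needed for any of this, derives the two explicit variances that appear in Ethier and Lee's theorem on mixtures. Together these results contain Theorems 5, 7, and 8 of their paper (numbered as in the arXiv version of September 2011). We do not revisit their numerical examples of pattern variances or their conjectures about variances.

Several ingredients come from earlier work. Following one player for means, and two for variances, is the method of Ethier and Lee (2012). Din\'is and Parrondo (2003) analyzed collective games by comparing the fraction of players whose capital is divisible by 3 with a threshold, and Ethier and Lee (2011) studied the resulting dynamics on the simplex. The martingale in Section \ref{model} is the standard one of Gordin and Lif\v{s}ic (1978). What we believe to be new is the choice of coordinates in Lemma \ref{turn} and the invariant square that it reveals.

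\section{Limit theorems for mixtures and patterns}\label{model}

Mixtures and patterns can be handled together. A \textit{schedule} is a sequence $\gamma_1,\gamma_2,\ldots$ in $[0,1]$ with some period $L\ge1$. At turn $n$, independently of the past, game $A'$ is played with probability $\gamma_n$ and game $B$ otherwise. Put
$$
\gamma:=(\gamma_1+\cdots+\gamma_L)/L.
$$
A random mixture has $L=1$, and a nonrandom pattern has every $\gamma_n\in\{0,1\}$. Let $\bm X_n\in{\bf Z}_3^N$ list the capitals modulo 3 after $n$ turns, and let $S_n$ be the total profit of the ensemble in those turns. If $\gamma=1$, then $S_n=0$ for all $n$.

We use three textbook facts about a martingale $\{M_k,\mathcal F_k\}$ with $M_0=0$ and uniformly bounded increments (Hall and Heyde 1980, Chapters 2 and 3).
\begin{itemize}
\item[(i)] $M_k/k\to0$ a.s.
\item[(ii)] If $k^{-1}\sum_{j=1}^k\E[(M_j-M_{j-1})^2\mid\mathcal F_{j-1}]$ converges a.s.\ to a constant $\tau^2>0$, then $M_k/\sqrt{k\tau^2}\to_dN(0,1)$.
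\item[(iii)] Almost surely, $M_k$ either has a finite limit or is unbounded both above and below.
\end{itemize}

\begin{theorem}\label{limit}
If $\gamma<1$, the Markov chain $\{\bm X_{kL}\}_{k\ge0}$ is irreducible. Let $\bm\pi$ be its stationary distribution, and put $\mu:=\E_{\bm\pi}[S_L]/L$. There is a constant $\sigma^2>0$ such that, for every initial distribution, $\E[S_n]/n\to\mu$, $\Var(S_n)/n\to\sigma^2$,
$$
{S_n\over n}\to\mu\;\;{\rm a.s.},\qquad\text{and}\qquad{S_n-n\mu\over\sqrt{n\sigma^2}}\to_dN(0,1).
$$
If $\mu=0$, then $S_n$ is a.s.\ unbounded both above and below.
\end{theorem}

\begin{proof}
Since $0<p_j<1$, the moves that are possible at a given turn do not depend on the state. Fix a possible list of $L$ moves that includes a play of game $B$, and let $\bm d\in{\bf Z}^N$ be the change in the capitals due to the other $L-1$ moves. Then, from any state and for each unit coordinate vector $\bm e_i$, one period can change the capitals by $\bm d+\bm e_i$ or by $\bm d-\bm e_i$. Irreducibility follows from $2(\bm d+\bm e_i)+(\bm d-\bm e_i)\equiv\bm e_i$ (mod 3).

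Let $\bm P$ be the transition matrix of this chain. By irreducibility, the range of $\bm I-\bm P$ consists of the functions with $\bm\pi$-mean zero. So there is a function $G$ with $(G-\bm PG)(\bm x)=\E_{\bm x}[S_L]-L\mu$ for all $\bm x$, and
$$
M_k:=S_{kL}-kL\mu+G(\bm X_{kL})-G(\bm X_0)
$$
is a martingale with bounded increments. By the ergodic theorem for finite chains, the averages in (ii) converge a.s.\ to $L\sigma^2$, where
\begin{equation}\label{sigma}
\sigma^2:=\E_{\bm\pi}[M_1^2]/L.
\end{equation}
Bounded convergence gives $\E[M_k^2]/k\to L\sigma^2$ as well.

If $\sigma^2$ were 0, then $M_1$, and hence $M_3$, would vanish a.s.\ from every initial state. But three periods with change $\bm d+\bm e_1$ return the chain to its initial state, as do three periods with change $\bm d-\bm e_1$, and the two resulting values of $M_3$ differ by 6. So $\sigma^2>0$. By recurrence, some fixed nonzero increment then occurs infinitely often, so $M_k$ a.s.\ has no finite limit. Since $S_n-n\mu-M_{\lfloor n/L\rfloor}$ is uniformly bounded, the theorem follows from (i)--(iii).
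\end{proof}

Both $\bm\pi$ and $G$ solve finite linear systems. Thus $\mu$ and $\sigma^2$ are computable for any given schedule, $N$, and $\rho$.

\section{Mean profit for random mixtures}\label{mean}

We first find the effect of a single turn. The biases of the two coins are
$$
\beta:=p_1-q_1={1-\rho\over1+\rho}\in(-1,1),\qquad\alpha:=q_0-p_0={2\beta\over1+\beta^2}.
$$
Define
$$
\kappa:={\alpha+\beta\over3},\qquad c:={2\beta^2\over3+\beta^2},\qquad
\theta:={\beta(2\alpha-\beta)\over9}={\beta^2(3-\beta^2)\over9(1+\beta^2)}.
$$
Then $\kappa$ has the sign of $1-\rho$, $c>0$ unless $\rho=1$, and $0\le\theta<1$. From $\alpha+\beta=\beta(3+\beta^2)/(1+\beta^2)$ and $1-\theta=(3+\beta^2)^2/[9(1+\beta^2)]$ we get
\begin{equation}\label{identities}
\kappa c=(2\beta-\alpha)/3,\qquad(1-\theta)c=2\beta(\alpha+\beta)/9.
\end{equation}

Given any distribution on ${\bf Z}_3^N$, let $u_j$ be the expected fraction of players whose capital is $j$ modulo 3. Our coordinates are $\bm v=(a,b)$, where
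$$
a:=3u_0-1,\qquad b:=\beta(u_2-u_1).
$$
Finally, put
$$
h:={3\over2N}\in(0,1),\qquad F(a,b):=\big(b,\;\theta a+(1-\theta)c\big).
$$

\begin{lemma}\label{turn}
A turn of game $A'$ has profit $0$ and takes $\bm v$ to $(1-2h)\bm v$. A turn of game $B$ has expected profit $\kappa(c-a)$ and takes $\bm v$ to $(1-h)\bm v+hF(\bm v)$.
\end{lemma}

\begin{proof}
In game $A'$, a given player moves to each of the other two residues with probability $1/N$. So $u_j$ changes by $(1-3u_j)/N$, and both $a$ and $b$ are multiplied by $1-3/N$.

In game $B$, the expected profit is $\beta(1-u_0)-\alpha u_0=(2\beta-\alpha)/3-\kappa a$. Also, $u_j$ changes by $(\tilde u_j-u_j)/N$, where $\tilde u_j:=p_{j-1}u_{j-1}+q_{j+1}u_{j+1}$ with subscripts modulo 3. Since $p_1=p_2=(1+\beta)/2$,
$$
\tilde u_0={1-u_0+b\over2},\qquad
\tilde u_2-\tilde u_1=\alpha u_0+{\beta(1-u_0)\over2}-{u_2-u_1\over2}.
$$
Substituting $u_0=(1+a)/3$, we find that $a$ changes by $h(b-a)$ and that $b$ changes by $h[\theta a+2\beta(\alpha+\beta)/9-b]$. Now apply (\ref{identities}).
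\end{proof}

Let $\bm v_n=(a_n,b_n)$ be the coordinates of the distribution of $\bm X_n$. By the lemma,
\begin{equation}\label{recursion}
\bm v_n-\bm v_{n-1}=h\big[(1-\gamma_n)F(\bm v_{n-1})-(1+\gamma_n)\bm v_{n-1}\big].
\end{equation}
From now on $\bm X_0$ has distribution $\bm\pi$ unless we say otherwise. Then $\{\bm v_n\}$ has period $L$, and
\begin{equation}\label{mu}
\mu={\kappa\over L}\sum_{n=1}^L(1-\gamma_n)(c-a_{n-1}).
\end{equation}

\begin{theorem}\label{mixture}
For $0\le\gamma<1$, $N\ge2$, and $\rho>0$,
\begin{equation}\label{mu-mixture}
\mu^{(N)}_{(\gamma,1-\gamma)}={3\gamma(1-\gamma)(1-\rho)^3(1+\rho)\over
9\gamma(1+\rho)^2(1+\rho^2)+2(1-\gamma)^2(1+\rho+\rho^2)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Here $L=1$, so (\ref{recursion}) reads $\bm v_0=tF(\bm v_0)$ with $t:=(1-\gamma)/(1+\gamma)$. This linear system has the unique solution $(\bar a,\bar b)$ given by
\begin{equation}\label{fixed}
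\bar a=t\bar b={t^2(1-\theta)c\over1-\theta t^2}.
\end{equation}
Hence
$$
\mu=(1-\gamma)\kappa(c-\bar a)={4\gamma(1-\gamma)\kappa c\over4\gamma+(1-\gamma)^2(1-\theta)}.
$$
This is (\ref{mu-mixture}), because
$$
\kappa c={(1-\rho)^3\over3(1+\rho)(1+\rho^2)},\qquad
1-\theta={8(1+\rho+\rho^2)^2\over9(1+\rho)^2(1+\rho^2)}
$$
in terms of $\rho$.
\end{proof}

\section{Mean profit for nonrandom patterns}\label{patterns}

We come to the main result. It applies to $(A')^rB^s$ for all $r,s\ge1$, and equally to any other periodic pattern or mixture that uses both games.

\begin{theorem}\label{sign}
For every $N\ge2$ and every schedule with $0<\gamma<1$, we have $\mu>0$ when $\rho<1$, $\mu=0$ when $\rho=1$, and $\mu<0$ when $\rho>1$.
\end{theorem}

\begin{proof}
If $\rho=1$, then $\kappa=0$. Otherwise $c>0$, and by (\ref{mu}) it is enough to show that $a_n<c$ for all $n$. Let $R$ be the least number such that $R\ge c$ and the square $[-R,R]^2$ contains the periodic sequence $\{\bm v_n\}$.

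Game $A'$ maps this square into its interior, since $|1-2h|<1$. Game $B$ maps $(a,b)$ to
$$
\big((1-h)a+hb,\;\;(1-h)b+h\theta a+h(1-\theta)c\big).
$$
Each coordinate here is a convex combination of $a$, $b$, and $c$ that gives weight $1-h>0$ to its own previous value. So game $B$ maps the square into itself and the interior into itself.

Now $\bm v_n$ is the average of the two images of $\bm v_{n-1}$, with weights $\gamma_n$ and $1-\gamma_n$. The sequence is therefore in the interior after any turn with $\gamma_n>0$, and it stays there. Being periodic, it lies entirely in the interior. The minimality of $R$ forces $R=c$, and so $a_n<c$ for all $n$.
\end{proof}

The condition $h<1$ holds precisely when $N\ge2$. For a single player the averaging property fails, and so does the conclusion: Parrondo's original pattern $AB$ has mean zero (Ethier and Lee 2009).

The relation (\ref{relation}) is a special case of the next theorem. It holds because, when $N$ is large, $\bm v_n$ barely moves during one period.

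\begin{theorem}\label{largeN}
For any fixed schedule with $\gamma<1$ and any $\rho>0$, the mean $\mu$ equals the right side of (\ref{mu-mixture}) plus $O(1/N)$ as $N\to\infty$.
\end{theorem}

\begin{proof}
We always have $|a_n|,|b_n|\le2$, so (\ref{recursion}) gives $\bm v_n=\bm v_0+O(1/N)$ for $0\le n\le L$. Summing (\ref{recursion}) over a period and dividing by $hL(1+\gamma)$, we get $\bm v_0=tF(\bm v_0)+O(1/N)$. The system $\bm v=tF(\bm v)$ is nonsingular and does not involve $N$, so $a_n=\bar a+O(1/N)$. By (\ref{mu}), $\mu=(1-\gamma)\kappa(c-\bar a)+O(1/N)$.
\end{proof}

Although we have not needed a formula for $\mu^{(N)}_{[r,s]}$, one can be read off from Lemma \ref{turn}. Put
$$
\lambda:=(1-2h)^r,\qquad\bm K:=\begin{pmatrix}1-h&h\\ \theta h&1-h\end{pmatrix},\qquad\bm1:=\begin{pmatrix}1\\1\end{pmatrix}.
$$
A turn of $B$ takes $\bm w:=(c-a,c-b)^\T$ to $\bm K\bm w$, and $r$ turns of $A'$ take it to $\lambda\bm w+(1-\lambda)c\bm1$. At the start of the block of $B$s we therefore have $\bm w=\lambda\bm K^s\bm w+(1-\lambda)c\bm1$, and (\ref{mu}) becomes
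$$
\mu^{(N)}_{[r,s]}={\kappa c(1-\lambda)\over r+s}\,(1,0)\,(\bm I+\bm K+\cdots+\bm K^{s-1})(\bm I-\lambda\bm K^s)^{-1}\bm1.
$$
The inverse exists because $\bm K$ is substochastic and $|\lambda|<1$.

\section{Variance parameter for random mixtures}\label{variance}

It remains to recover the explicit variances. Take $L=1$ and $0\le\gamma<1$. Let $f:=(2,-1,-1)$ and $g:=(0,-1,1)$, regarded as functions on ${\bf Z}_3$, so that $a=\sum_ju_jf(j)$ and $b=\beta\sum_ju_jg(j)$.

Start from a fixed state with coordinates $(a,b)$. The expected profit in one turn is $\mu-(1-\gamma)\kappa(a-\bar a)$. By (\ref{recursion}) and (\ref{fixed}), the expected change in $N(a+tb)$ is $-{3\over2}(1+\gamma)(1-\theta t^2)(a-\bar a)$. In the proof of Theorem \ref{limit} we may therefore take
$$
G(\bm x)=-C\sum_{i=1}^N(f+t\beta g)(x_i),\qquad C:={2\kappa t\over3(1-\theta t^2)}.
$$
Write $\nabla^\pm\phi(j):=\phi(j\pm1)-\phi(j)$, and note that
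\begin{equation}\label{gradients}
\nabla^\pm f=-\tfrac32(f\mp g),\qquad\nabla^\pm g=-\tfrac12(3g\pm f).
\end{equation}
A player at residue $j$ whose capital changes by $\pm1$ contributes
$$
D^\pm(j):=\pm1-C\,\nabla^\pm(f+t\beta g)(j)
$$
to $M_1+\mu$. Let $\langle\phi,\psi\rangle$ be the $\bm\pi$-mean of $\phi(x_i)\psi(x_k)$, averaged over ordered pairs $i\ne k$. This is a symmetric bilinear form. With $u_j$ now denoting the stationary fractions, (\ref{sigma}) becomes
\begin{equation}\label{var}
\begin{split}
\sigma^2={}&\sum_{j=0}^2u_j\big\{[\gamma+(1-\gamma)p_j]D^+(j)^2+[\gamma+(1-\gamma)q_j]D^-(j)^2\big\}\\
&+2\gamma\langle D^+,D^-\rangle-\mu^2.
\end{split}
\end{equation}
Let $\bm I+\bm Q/N$ be the transition matrix of one player's residue. Two players move at the same turn only if one pays the other, so the stationarity of $\phi(x_i)\psi(x_k)$ gives
\begin{equation}\label{pair}
\langle\bm Q\phi,\psi\rangle+\langle\phi,\bm Q\psi\rangle
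+{\gamma\over N-1}\big[\langle\nabla^+\phi,\nabla^-\psi\rangle+\langle\nabla^-\phi,\nabla^+\psi\rangle\big]=0.
\end{equation}

\begin{theorem}\label{explicit}
For game $B$ alone, $\mu=0$ and $\sigma^2=[3\rho/(1+\rho+\rho^2)]^2$. For the mixture with $\gamma=1/2$ and $\rho=1/3$,
\begin{equation}\label{var-special}
\sigma^2={1\over2\cdot1609^3}\bigg[3694124009-{228488\,m\,(456885m^2-298922m-8640)\over\Delta}\bigg],
\end{equation}
where $m:=N-1$ and $\Delta:=72405m^3-121166m^2+64800m-10800$.
\end{theorem}

\begin{proof}
First let $\gamma=0$, so that $\mu=0$ by (\ref{mu-mixture}), and put $T:=1+\rho+\rho^2$. Then $C=2\beta/(3+\beta^2)$, whence $D^+(j)=-D^-(j+1)=3\rho^j/T$ for $j=0,1,2$. The vector $(u_0,u_1,u_2)=(1+\rho^2,\rho+\rho^2,1+\rho)/(2T)$ is the stationary one, since it satisfies $u_jp_j=u_{j+1}q_{j+1}=\rho^{2-j}/(2T)$. So (\ref{var}) gives
$$
\sigma^2=\sum_{j=0}^2{\rho^{2-j}\over T}\cdot{9\rho^{2j}\over T^2}={9\rho^2\over T^2}.
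$$

Next let $\gamma=1/2$ and $\rho=1/3$. Then $\beta=1/2$, $\kappa=13/30$, $c=2/13$, $\theta=11/180$, and $t=1/3$. With $\ell:=1609$ we find that $\bar a=26/\ell$, $(u_0,u_1,u_2)=(545,454,610)/\ell$, $\mu=48/\ell$, $C=156/\ell$, and
$$
D^+=1+13(19f-15g)/\ell,\qquad D^-=-1+13(17f+21g)/\ell.
$$
In terms of $z_1:=\langle f,f\rangle$, $z_2:=\langle f,g\rangle$, and $z_3:=\langle g,g\rangle$, equation (\ref{var}) reads
\begin{equation}\label{var-z}
\sigma^2={3694124009\over2\ell^3}+{169(323z_1+144z_2-315z_3)\over\ell^2}.
\end{equation}
By (\ref{recursion}), $\bm Qf={9\over4}(g/6-f)$ and $\bm Qg={9\over4}[(11f+26)/270-g]$. Applying (\ref{pair}) and (\ref{gradients}) to the pairs $(f,f)$, $(f,g)$, and $(g,g)$, we obtain
$$
\begin{pmatrix}3-6m&m&-3\\11m&360-540m&45m\\-15&11m&135-270m\end{pmatrix}
\begin{pmatrix}z_1\\z_2\\z_3\end{pmatrix}
=-{676m\over\ell}\begin{pmatrix}0\\1\\6\end{pmatrix}.
$$
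The determinant is $-12\Delta$, which is nonzero for all integers $m\ge1$, and the solution is
$$
\begin{pmatrix}z_1\\z_2\\z_3\end{pmatrix}={676m\over\ell\Delta}
\begin{pmatrix}45m^2-824m+540\\270m^2-219m+30\\1620m^2-1894m+540\end{pmatrix}.
$$
Substitution in (\ref{var-z}) gives (\ref{var-special}).
\end{proof}

When expanded in powers of $N$, (\ref{var-special}) is the ratio of cubics found by Ethier and Lee (2012). At $N=2$, for instance, it equals $114315959583/258261590798$.

\end{document}
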